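\documentclass[12pt]{amsart}
\usepackage{geometry,amssymb,tikz,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\DeclareMathOperator{\bx}{box}

\title[Special Matchings, Rectangles, and Brenti's Conjecture]
{Special Matchings, Rectangles, and Brenti's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05E10, 05E16 (primary), 20F55 (secondary)}
\keywords{Special matchings, Bruhat order, symmetric groups, $R$-polynomials}

\begin{document}

\begin{abstract}
Caselli and Marietti classified the special matchings of all Bruhat intervals in type~$A$ and deduced Brenti's conjecture that these matchings compute the Kazhdan--Lusztig $R$-polynomials. We give short, elementary proofs of both theorems. The two entries that a special matching exchanges span a rectangle in the plot of a permutation, and we show that one maximal such rectangle determines the matching on the whole interval.
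\end{abstract}

\maketitle

\section{Introduction}

Lusztig and Dyer conjectured that the Kazhdan--Lusztig polynomials of a Bruhat interval, or equivalently its $R$-polynomials, can be recovered from the abstract poset. A proof of this Combinatorial Invariance Conjecture has recently been announced \cite{OAI}; we make no use of it.

Special matchings were introduced by Brenti \cite{Bre04} as an order-theoretic substitute for multiplication by a Coxeter generator. On intervals whose bottom element is the identity, they yield a recursion for the $R$-polynomials \cite{Bre04,BCM1} and have been described explicitly \cite{CM1,CM2}. Brenti conjectured \cite{Bre03} that in the symmetric group the recursion is valid for every special matching $M$ of every interval $[u,v]$. That is, for $x\le y$ in $[u,v]$,
\begin{equation}\label{brenti}
R_{x,y}=
\begin{cases}
R_{M(x),M(y)} & \text{if } M(x)\lhd x,\ M(y)\lhd y,\\
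R_{M(x),M(y)} & \text{if } M(x)\rhd x,\ M(y)\rhd y,\\
(q-1)R_{x,M(y)}+qR_{M(x),M(y)} & \text{if } M(x)\rhd x,\ M(y)\lhd y,\\
q^{-1}R_{M(x),M(y)}+(q^{-1}-1)R_{M(x),y} & \text{if } M(x)\lhd x,\ M(y)\rhd y.
\end{cases}
\end{equation}

Caselli and Marietti \cite{CM} proved this by classifying all such matchings. Their main theorem provides a set $J$ of generators and an element $s\in J$ with
\[
M(x)={}_Jx\;s\;{}^J\!x\qquad\text{for all }x\in[u,v],
\]
where ${}_Jx$ and ${}^J\!x$ are the left parabolic factors of $x$, together with the corresponding statement on the right. Their proof \cite[Sections~5--7]{CM} builds auxiliary chains, sorts the coatoms of a minimal counterexample into six types, and excludes the possible combinations of types by separate tableau computations.

We prove the same theorem by a single extremal argument. Plot each permutation as a set of dots. The passage from $x$ to $M(x)$ swaps two dots, and these span a rectangle. Choose such a rectangle $\Omega$ that is maximal under inclusion. We show that every element of $[u,v]$ has exactly two dots in $\Omega$, and that $M$ always swaps these two. The left and right parabolic formulas follow at once. So does the fact that $M$ commutes with a parabolic subgroup acting on each side, which gives \eqref{brenti} without appeal to the case $u=e$ proved in \cite{Bre04,BCM1}.

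The proofs depend only on the textbook facts listed in Section~\ref{prelim}, but several ideas come from earlier work. That a single matched pair exchanges the two extreme values moved by $M$ is \cite[Corollary~5.7]{CM}; our maximal rectangle is extremal in values and positions together. The local moves in Lemma~\ref{local}(b) appear among those of \cite[Lemma~5.4]{CM}, and that paper also proves inequalities $y\le v$ by comparing $y$ entrywise with several elements known to lie below $v$. Other sources are indicated where they are used. The sequel \cite{CM4} describes the special matchings of $[u,v]$ through the one-line notations of $u$ and $v$. We have not seen its full text, and its description may well be equivalent to the one in Theorem~\ref{rect}, so we claim only the proof as new.

Section~\ref{prelim} fixes the notation. In Section~\ref{first} we show how agreement between two matchings spreads through an interval. Section~\ref{structure} contains the extremal argument, and Section~\ref{main} derives the classification and Brenti's conjecture.

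\section{Preliminaries}\label{prelim}

This section gathers the standard facts that we need, for which we refer to \cite{BB}.

Let $W$ be the symmetric group on $\{1,\dots,n\}$, with generating set $S=\{s_1,\dots,s_{n-1}\}$, where $s_a=(a,a+1)$. We write $\ell$ for the length, $w_0$ for the longest element, $\le$ for the Bruhat order, and $x\lhd y$ when $y$ covers $x$. The \emph{atoms} of $[x,y]$ are its elements covering $x$, and the \emph{coatoms} are those covered by $y$. For $J\subseteq S$, let $W_J$ be the subgroup generated by $J$. The parabolic decompositions of $x$ are $x={}_Jx\,{}^J\!x=x^Jx_J$, where ${}^J\!x$ and $x^J$ are the shortest elements of $W_Jx$ and $xW_J$.

The \emph{dots} of $x\in W$ are the points $(c,x(c))$ of the Cartesian plane. Thus columns record positions and rows record values, with row $1$ at the bottom. A \emph{rectangle} is a subset $[k,l]\times[i,j]$ of the plane, with $k<l$ and $i<j$ in $\{1,\dots,n\}$. Two dots $C,D$ are opposite vertices of a rectangle $\langle C,D\rangle$. To \emph{swap} them is to replace them by the other two vertices, which amounts to multiplying $x$ by a transposition.

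A \emph{node} is a point with both coordinates in $\{\frac12,\frac32,\dots,n+\frac12\}$. For a node $P$, let $r_x(P)$ be the number of dots of $x$ northwest of $P$. If $C$ is southwest of $D$, then swapping $C$ and $D$ adds $1$ to $r_x$ at the nodes in $\langle C,D\rangle$ and does not change it elsewhere.

\begin{prop}\label{standard}
The Bruhat order on $W$ has the following properties.
\begin{enumerate}
\item We have $x\le y$ if and only if $r_x\le r_y$ at every node.
\item We have $x\lhd y$ if and only if $y$ arises from $x$ by swapping dots $C,D$ such that $C$ is southwest of $D$ and $\langle C,D\rangle$ contains no other dot of $x$.
\item An interval of length $2$ has exactly four elements.
\item Any two maximal chains of an interval are linked by a sequence of maximal chains in which consecutive chains differ in one element.
\item \textnormal{(Lifting Property)} If $x<y$ and $s\in S$ satisfy $sx>x$ and $sy<y$, then $sx\le y$. The same holds for right multiplication.
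\end{enumerate}
\end{prop}

See \cite[\S2.1]{BB} for (1) and (2), which we use freely, \cite[\S2.7]{BB} for (3), and \cite[\S2.2]{BB} for (5). Property (4) follows from shellability \cite[\S2.7]{BB}; see also \cite[Proposition~2.1]{CDM}.

Two permutations are \emph{neighbors} if they differ by a swap, whether or not one covers the other.

\begin{lem}\label{common}
If $x\ne y$ have a common neighbor, then one of the following holds.
\begin{enumerate}
\item $yx^{-1}$ is a product of disjoint transpositions $t,t'$, and the common neighbors are $tx$ and $t'x$.
\item $yx^{-1}$ is a $3$-cycle, and the common neighbors are the three elements $tx$ with $t$ a transposition of two letters of that cycle.
\end{enumerate}
\end{lem}
\begin{proof}
Common neighbors correspond to factorizations of $yx^{-1}$ into two transpositions. These are distinct, so they are disjoint or share one letter. The resulting product has exactly the two, respectively three, factorizations indicated.
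\end{proof}

A \emph{special matching} of $[u,v]$ is an involution $M$ of $[u,v]$ such that $M(x)\lhd x$ or $M(x)\rhd x$ for each $x$, and such that $M(x)<M(y)$ whenever $x\lhd y$ and $M(x)\ne y$. We call $x$ \emph{low} if $x\lhd M(x)$, and \emph{high} otherwise.

The maps $x\mapsto x^{-1}$, $x\mapsto w_0xw_0$ and $x\mapsto w_0x$ act on dots by a diagonal reflection, a half-turn and an upside-down flip. The first two preserve the Bruhat order and the third reverses it. The definition of a special matching is self-dual, so all three carry special matchings to special matchings. The flip exchanges low and high elements.

Finally, the $R$-polynomials (\cite{KL}, \cite[\S5.1]{BB}) satisfy $R_{x,y}=0$ for $x\not\le y$, $R_{y,y}=1$, and $R_{x,y}=q-1$ for $x\lhd y$. If $N$ is left or right multiplication by an element of $S$ and $N(y)\lhd y$, then for all $x\in W$,
\begin{equation}\label{recursion}
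R_{x,y}=\begin{cases}
R_{N(x),N(y)}&\text{if }N(x)\lhd x,\\
(q-1)R_{x,N(y)}+qR_{N(x),N(y)}&\text{if }N(x)\rhd x.
\end{cases}
\end{equation}

\section{First results on special matchings}\label{first}

From now on, $M$ is a special matching of an interval $[u,v]$ of $W$. The aim of this section is a tool for showing that $M$ coincides with a given involution.

Part (2) of the first lemma is known \cite{GG}, \cite[Proposition~3.8]{CM}; we include a proof.

\begin{lem}\label{edges}
Let $x\lhd y$ in $[u,v]$.
\begin{enumerate}
\item If $x$ is low and $y\ne M(x)$, then $y$ is low.
\item $M(x)$ and $M(y)$ are neighbors.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume $y\ne M(x)$, so that $M(x)<M(y)$. Comparing lengths gives (1), and shows that $M(x)\lhd M(y)$ unless $x$ is high and $y$ is low.

In that remaining case, let $x'\ne x$ satisfy $M(x)\lhd x'\lhd y$. By (1), $x'$ is low. The previous paragraph, applied to these two covers, gives $x\lhd M(x')\lhd M(y)$. Also $M(x')\neq y$, since $M(x')$ is high. Thus $M(x)$, $y$ and $M(x')$ are three distinct common neighbors of $x$ and $x'$. By Lemma~\ref{common}, they lie in $Gx$, where $G$ is the symmetric group on some three letters. By the same lemma, the common neighbor $M(y)$ of $y$ and $M(x')$ lies in $Gx$ too. Hence $M(y)M(x)^{-1}$ is an odd element of $G$, that is, a transposition.
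\end{proof}

The next notion is a variant of the diamond-closed sets used in \cite{BBDVW,BG}; compare Lemma~\ref{spread}(1) with \cite[Lemma~4.2]{BG}.

\begin{defn}
A subset $Y$ of $[u,v]$ is \emph{closed} if each element of $[u,v]\setminus Y$ is joined in the Hasse diagram to at most one element of $Y$.
\end{defn}

\begin{lem}\label{spread}
Let $Y$ be closed.
\begin{enumerate}
\item If $Y$ contains $x$ and the atoms of $[x,v]$, then it contains $[x,v]$. Dually, if $Y$ contains $x$ and the coatoms of $[u,x]$, then it contains $[u,x]$.
\item If $Y$ contains a maximal chain of $[u,v]$, then $Y=[u,v]$.
\end{enumerate}
\end{lem}
\begin{proof}
By Proposition~\ref{standard}(3), every element of $[x,v]$ other than $x$ and the atoms covers two elements of $[x,v]$. So (1) follows by induction on length. If a maximal chain lies in $Y$, then so does any maximal chain that differs from it in one element, because the new element is joined to two old ones. So (2) follows from Proposition~\ref{standard}(4).
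\end{proof}

\begin{lem}\label{closed}
The following subsets of $[u,v]$ are closed.
\begin{enumerate}
\item The set of elements having a given point $C$ as a dot.
\item The set $\{x: M(x)=N(x)\}$, where $N$ is an involution of a subset of $W$ containing $[u,v]$ that sends each element to one of its neighbors and sends pairs of neighbors to pairs of neighbors.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $C$ is not a dot of $x$, the only swap that creates it is that of the dots in its row and its column.

(2) Let $M(x)=tx$ and $N(x)=t'x$ with $t\ne t'$. Suppose that $y$ is joined to $x$ and that $M(y)=N(y)=y'$. Then $y'\ne x$, as otherwise $M(x)=y=N(x)$. Hence $y$, $M(x)$ and $N(x)$ are distinct. By Lemma~\ref{edges} and the hypothesis on $N$, all three are common neighbors of $x$ and $y'$. Lemma~\ref{common} now gives $y=tt'tx$, so there is at most one such $y$.
\end{proof}

\section{Structural properties of a maximal box}\label{structure}

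In this section we attach a rectangle to each matched pair and study a maximal one.

\begin{defn}
The \emph{marked dots} of $x\in[u,v]$ are the two dots whose swap gives $M(x)$. The rectangle that they span is the \emph{box} of $x$, denoted $\bx(x)$.
\end{defn}

Note that $\bx(x)=\bx(M(x))$, and that $\bx(x)$ contains no unmarked dot of $x$. If $x$ is low, its marked dots are the southwest and northeast vertices of its box.

Fix a box $\Omega=[k,l]\times[i,j]$ that is maximal under inclusion among the boxes of all elements of $[u,v]$, and put $A=(k,i)$ and $B=(l,j)$. The columns to the left of $\Omega$, through $\Omega$, and to the right of $\Omega$ form three vertical \emph{strips}. The rows likewise form three horizontal strips. The strips intersect in nine \emph{zones}: $\Omega$ itself, and eight others that we name by compass directions. Write $x\equiv y$ if $x$ and $y$ have the same number of dots in each zone.

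Call the four nodes in $\{k-\frac12,l+\frac12\}\times\{i-\frac12,j+\frac12\}$ the \emph{outer corners}. The number of dots in a strip does not depend on the permutation. Therefore $x\equiv y$ if and only if $x$ and $y$ have equally many dots in each of the four corner zones, if and only if $r_x=r_y$ at the outer corners. In particular:
\begin{equation}\label{straight}
\text{a swap preserves the $\equiv$-class if and only if its two dots share a strip.}
\end{equation}

\begin{lem}\label{local}
Let $x$ be low with $\bx(x)=\Omega$, and let $y\ne M(x)$ be an atom of $[x,v]$. Then $y$ is low, and the swap leading from $x$ to $y$ is of one of two types.
\begin{enumerate}
\item[(a)] It involves neither $A$ nor $B$. In this case $\bx(y)=\Omega$ and $y\equiv x$.
\item[(b)] It swaps $A$ with a dot in the north or east zone, or $B$ with a dot in the south or west zone. In this case $\bx(y)\subset\Omega$.
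\end{enumerate}
\end{lem}
\begin{proof}
By Lemma~\ref{edges}, $y$ is low, and $y$ and $M(x)$ are common neighbors of $x$ and $M(y)$. Write $y=tx$, $M(x)=t_xx$ and $M(y)=t_yy$. Lemma~\ref{common} gives $t_y=t_x$ or $t_y=tt_xt$. In other words, the marked dots of $y$ lie in rows $i,j$ or in columns $k,l$.

Suppose first that the swap involves two unmarked dots $C,D$, with $C$ southwest of $D$. Then $A$ and $B$ are the marked dots of $y$, so $\bx(y)=\Omega$. By \eqref{straight}, we must show that $C$ and $D$ share a strip. If they do not, then $C$ is in the southwest, west or south zone, and $D$ is in the northeast, north or east zone. If $C$ is in the southwest zone, then $A\in\langle C,D\rangle$. If $D$ is in the northeast zone, then $B\in\langle C,D\rangle$. Both contradict $x\lhd y$. So the zones of $C$ and $D$ are west and north, or south and east. But then the swap puts a third dot in $\Omega=\bx(y)$, which is impossible.

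Suppose next that $A$ is swapped with an unmarked dot $C=(c,d)$. Since $y$ is low, $\bx(y)$ is either $[c,l]\times[i,j]$ with $c<l$, or $[k,l]\times[d,j]$ with $d<j$. The maximality of $\Omega$ forces $c>k$ in the first case and $d>i$ in the second, so $\bx(y)\subset\Omega$. As $x<y$, the dot $C$ is then northeast of $A$. It is not in $\Omega$, so it is in the north zone in the first case and in the east zone in the second. Swaps involving $B$ follow by the half-turn.
\end{proof}

The following proposition is the heart of the proof.

\begin{prop}\label{key}
If $x$ is low and $\bx(x)=\Omega$, then $x\equiv v$.
\end{prop}
\begin{proof}
We use induction on $\ell(v)-\ell(x)$. If $[x,v]$ has an atom $y$ of type (a), then $x\equiv y\equiv v$. So assume that every atom of $[x,v]$ is $M(x)$ or is of type (b).

Call a dot of $x$ \emph{active} if it is involved in the swap leading to some atom of $[x,v]$. By Lemmas~\ref{spread}(1) and~\ref{closed}(1), every inactive dot is a dot of $v$. No active dot lies in a corner zone, so $v$ has at least as many dots as $x$ in each corner zone. For the southwest and northeast zones, the opposite inequality is just $r_x\le r_v$ at the adjacent outer corner. The diagonal reflection exchanges the other two corner zones, so it remains to treat the northwest one.

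Put $\delta=r_v-r_x\ge0$ and $P=(k-\frac12,j+\frac12)$, and suppose that $\delta(P)\ge1$. Then $v$ has a dot in the northwest zone that is not a dot of $x$. The dots of $x$ in its column and in its row are active, so they lie in the west and north zones, respectively. Let $C=(c,c')$ be the rightmost active dot in the west zone, and let $D=(d,d')$ be the lowest active dot in the north zone. As Figure~\ref{fig} shows,
\[
\langle C,D\rangle\subseteq\langle C,B\rangle\cup\langle A,D\rangle\cup Q,
\qquad\text{where }Q=[c,k]\times[j,d'].
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.65]
\fill[gray!20] (0,2.5) rectangle (7,4);
\fill[gray!20] (3,1) rectangle (5,6.5);
\draw[very thick] (3,1) rectangle (7,4);
\draw[thick,dashed] (0,2.5) rectangle (5,6.5);
\fill (3,1) circle (4pt) node[below left] {$A$};
\fill (7,4) circle (4pt) node[above right] {$B$};
\fill (0,2.5) circle (4pt) node[below left] {$C$};
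\fill (5,6.5) circle (4pt) node[above right] {$D$};
\draw (2.65,4.35) circle (3pt) node[above left] {$P$};
\node at (1,5.6) {$Q$};
\node at (6,1.7) {$\Omega$};
\end{tikzpicture}
\caption{Proof of Proposition~\ref{key}}\label{fig}
\end{figure}

By Lemma~\ref{local}(b), swapping $C$ with $B$ gives an atom of $[x,v]$, and so does swapping $A$ with $D$. Hence $\delta\ge1$ at the nodes of $\langle C,B\rangle$ and of $\langle A,D\rangle$. The dots of $x$ in the columns strictly between $c$ and $k$, and in the rows strictly between $j$ and $d'$, are inactive, so they are dots of $v$. Moving a node across such a column or row does not change $\delta$. Hence $\delta=\delta(P)\ge1$ at all nodes of $Q$.

Thus $\delta\ge1$ at all nodes of $\langle C,D\rangle$, so swapping $C$ and $D$ gives an element $y$ with $x<y\le v$. An atom of $[x,y]$ changes $r_x$ only inside $\langle C,D\rangle$, so it comes from swapping two dots of this rectangle. Neither $A$ nor $B$ lies there. We have found an atom of type (a), contrary to our assumption.
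\end{proof}

\section{Main Results}\label{main}

We can now describe $M$ on the whole interval, and then deduce the two theorems of Caselli and Marietti. We keep the maximal box $\Omega=[k,l]\times[i,j]$ and choose a low element $z$ with $\bx(z)=\Omega$.

Let $X=\{x\in W:x\equiv z\}$. Each $x\in X$ has exactly two dots in $\Omega$. Swapping them defines an involution $M_\Omega$ of $X$, and $M_\Omega(x)$ covers or is covered by $x$. Put
\[
I=S\setminus\{s_{i-1},s_j\},\qquad I'=S\setminus\{s_{k-1},s_l\},
\]
ignoring $s_0$ and $s_n$. Left multiplication by $W_I$ permutes the rows within each horizontal strip. It preserves $X$ and does not change the columns of the two dots in $\Omega$. Similarly, right multiplication by $W_{I'}$ preserves $X$ and does not change their rows. Therefore
\begin{equation}\label{commute}
M_\Omega(gxg')=g\,M_\Omega(x)\,g'\qquad(x\in X,\ g\in W_I,\ g'\in W_{I'}).
\end{equation}
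By \eqref{straight}, two neighbors in $X$ differ by a transposition in $W_I$ on the left or in $W_{I'}$ on the right. So $M_\Omega$ sends pairs of neighbors to pairs of neighbors.

\begin{thm}\label{rect}
We have $[u,v]\subseteq X$, and $M(x)=M_\Omega(x)$ for all $x\in[u,v]$.
\end{thm}
\begin{proof}
Proposition~\ref{key} gives $z\equiv v$ and, after the upside-down flip, $M(z)\equiv u$. Since $z\equiv M(z)$, we have $r_u=r_z=r_v$ at the outer corners. As $r_u\le r_x\le r_v$ for $x\in[u,v]$, it follows that $[u,v]\subseteq X$.

The set $Y=\{x\in[u,v]:M(x)=M_\Omega(x)\}$ is closed by Lemma~\ref{closed}(2), and it consists of the elements whose box lies in $\Omega$. It contains $z$ and $M(z)$. By Lemma~\ref{local} and its flipped version, it contains the atoms of $[z,v]$ and the coatoms of $[u,M(z)]$. By Lemma~\ref{spread}(1), it contains both of these intervals, and hence a maximal chain of $[u,v]$ through $z$. By Lemma~\ref{spread}(2), $Y=[u,v]$.
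\end{proof}

\begin{thm}[{\cite[Theorem~8.1]{CM}}]\label{classification}
For every special matching $M$ of a Bruhat interval $[u,v]$ in type $A$, there are $J,J'\subseteq S$, $s\in J$ and $s'\in J'$ such that
\[
M(x)={}_Jx\;s\;{}^J\!x=x^{J'}\,s'\,x_{J'}\qquad\text{for all }x\in[u,v].
\]
\end{thm}
\begin{proof}
Let $J=\{s_i,\dots,s_{j-1}\}\subseteq I$, and let $m$ be the number of dots that the elements of $X$ have in the west zone. For $x\in[u,v]$, the element ${}^J\!x$ lies in $X$, and the values $i,\dots,j$ occur in it in increasing order. Its two dots in $\Omega$ are therefore in rows $i+m$ and $i+m+1$. Thus $M_\Omega({}^J\!x)=s\,{}^J\!x$ with $s=s_{i+m}\in J$. Theorem~\ref{rect} and \eqref{commute} give
\[
M(x)={}_Jx\,M_\Omega({}^J\!x)={}_Jx\;s\;{}^J\!x .
\]
Exchanging rows and columns gives the second formula, with $J'=\{s_k,\dots,s_{l-1}\}$ and $s'=s_{k+m'}$, where $m'$ is the number of dots in the south zone.
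\end{proof}

\begin{remark}
By Theorem~\ref{rect}, $\Omega$ contains every box. So $i$ and $j$ are the least and greatest values that $M$ moves, and the pair $(J,s)$ above is the canonical one of \cite[Remark~8.2]{CM}.
\end{remark}

For Brenti's conjecture we commute the matching past multiplication by a generator, as in \cite{BCM1,CM}. Working on all of $X$, with generators on both sides, makes the base of the induction immediate.

\begin{thm}[{\cite[Theorem~8.6]{CM}}]
Every special matching $M$ of a Bruhat interval $[u,v]$ in type $A$ satisfies \eqref{brenti} for all $x\le y$ in $[u,v]$.
\end{thm}
\begin{proof}
By Theorem~\ref{rect}, it suffices to prove \eqref{brenti} for all $x,y\in X$, with $M$ now denoting $M_\Omega$. Let $\mathcal N$ be the set of involutions of $X$ given by left multiplication by an element of $I$ or right multiplication by an element of $I'$. For $N\in\mathcal N\cup\{M\}$, define an operator on functions $f\colon X\to\mathbb Z[q]$ by
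\[
(T_Nf)(x)=\begin{cases}
f(N(x))&\text{if }N(x)\lhd x,\\
(q-1)f(x)+qf(N(x))&\text{if }N(x)\rhd x.
\end{cases}
\]
Put $f_y(x)=R_{x,y}$. By \eqref{recursion}, $f_y=T_Nf_{N(y)}$ whenever $N\in\mathcal N$ and $N(y)\lhd y$. We shall prove that
\begin{equation}\label{goal}
f_y=T_Mf_{M(y)}\qquad\text{whenever }M(y)\lhd y.
\end{equation}
This gives the first and third cases of \eqref{brenti}. Applying them to the pair $M(x),M(y)$ gives the other two.

We first check that $T_M$ commutes with $T_N$ for $N\in\mathcal N$. By \eqref{commute}, $M$ and $N$ commute, so the orbits of $\langle M,N\rangle$ have size $2$ or $4$. On an orbit of size $2$, the two operators coincide. In an orbit of size $4$, let $x$ have minimal length. If $NM(x)\lhd M(x)$, the Lifting Property would give $N(x)=M(x)$. Hence $\ell(M^aN^b(x))=\ell(x)+a+b$ for $a,b\in\{0,1\}$. On this orbit $T_M$ acts only on the variable $a$ and $T_N$ only on the variable $b$, so they commute.

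Next, suppose that $x\in X$ is lowered by no $N\in\mathcal N$. Then its dots increase from left to right in every strip. The numbers of dots in the zones therefore determine which rows and columns are occupied in each zone, and hence determine $x$. So $X$ has only one such element $x_0$, and $x_0$ is the only element of minimal length in $X$.

We prove \eqref{goal} by induction on $\ell(y)$. Let $w=M(y)$. If $w=x_0$, both sides take the value $1$ at $y$, the value $q-1$ at $x_0$, and the value $0$ elsewhere. Otherwise, choose $N\in\mathcal N$ with $N(w)\lhd w$. Then $N(y)=M(N(w))$ has length at most $\ell(w)$, so $N(w)\lhd N(y)\lhd y$. Using the induction hypothesis for $N(y)$, we obtain
\[
f_y=T_Nf_{N(y)}=T_NT_Mf_{N(w)}=T_MT_Nf_{N(w)}=T_Mf_w. \qedhere
\]
\end{proof}

\end{document}
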